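\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tM}{\tilde M}
\renewcommand{\phi}{\varphi}
\newcommand{\Ka}{K\"{a}hler}

\begin{document}

\title{A short proof that toric LCK manifolds admit Vaisman metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Istrati's theorem that every compact toric strict locally conformally \Ka\ manifold carries a toric Vaisman metric. The metric comes from a single integral along a gradient flow on the universal cover. The proof uses neither the principal orbit theorem nor any result on symplectic torus actions.
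\end{abstract}
\maketitle

\section{Introduction}

This note concerns torus actions on locally conformally \Ka\ (LCK) manifolds. These are Hermitian manifolds whose metric can be rescaled to a \Ka\ metric near each point, and we always assume that it cannot be so rescaled globally. Hamiltonian vector fields have a twisted analogue in this setting, due to I.~Vaisman \cite{va}. An LCK manifold of complex dimension $n$ is toric when an $n$-torus acts on it effectively through holomorphic twisted Hamiltonian fields.

The best understood LCK metrics are the Vaisman metrics, whose Lee form is parallel. M.~Pilca \cite{p} and F.~Madani, A.~Moroianu and M.~Pilca \cite{mmp} related compact toric Vaisman manifolds to compact toric contact manifolds, which E.~Lerman had classified \cite{l}. That the Vaisman condition puts no restriction on the complex manifold or on the action was shown for surfaces in \cite{mmp}, and in all dimensions by N.~Istrati \cite{i1}. Our purpose is to simplify the proof of her theorem.

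\begin{theoremA}[Istrati]
Let $(M,J,\Omega)$ be a compact toric LCK manifold. Then $(M,J)$ has an LCK form $\Omega'$ whose metric is Vaisman and for which the given torus action is twisted Hamiltonian.
\end{theoremA}

The proof in \cite{i1}, recalled in \cite[Section~5]{i3}, has two halves. In the first, the action is lifted to the minimal \Ka\ cover, and a dense open subset of that cover is identified with $(\CC^*)^n$, so that the deck group becomes a subgroup of $(\CC^*)^n$. This uses the principal orbit theorem, the connectedness of stabilisers for symplectic toric actions, and the monotonicity of the moment map along gradient lines. In the second half, a deck transformation is interpolated to an additional circle action on $M$. The Lee form and then the LCK form are averaged over this circle, and a \Ka\ potential for the result yields the Vaisman metric. The later criterion \cite[Theorem~0.2]{i2} can be applied once the circle is available, but its proof rests on the same averaging.

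We keep Istrati's plan, which is to put a deck transformation on a flow by means of an open orbit and then to average. Two observations remove most of the work.

First, the open orbit need not be free, so there is no need to control stabilisers, to lift the torus, or to pass to the minimal cover. On the universal cover, the open orbit is just the set where a holomorphic determinant does not vanish. It provides a holomorphic gradient field $B$ whose flow $\Phi_t$ rescales the \Ka\ form $\omega$ at one time $c>0$, namely $\Phi_c^*\omega=e^c\omega$.

Second, this flow need not close up on $M$, because the family of forms $e^{-t}\Phi_t^*\omega$ is periodic anyway. The additional circle and the two successive averages are then replaced by the formula
\begin{equation}\label{main}
\omega'=\frac1c\int_0^c e^{-t}\,\Phi_t^*\omega\,dt,\qquad\qquad \Omega'=\frac{\omega'}{\omega'(B,JB)}.
\end{equation}
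One identity, Lemma~\ref{cartan}, gives the isotropy of the orbits, the new Hamiltonians and the Lee field of $\Omega'$. Beyond basic calculus on manifolds and Lie groups, we use only Baire's theorem and the connectedness of the complement of a proper analytic subset.

Several other ingredients have earlier sources. The isotropy argument is that of \cite[Proposition~3.9]{mmp}. The holomorphic determinant is the usual anticanonical section of toric geometry; compare \cite[Section~6]{mmp}. L.~Ornea and M.~Verbitsky \cite{ov} integrate the \Ka\ form of the cover along a holomorphic flow, with other weights, in order to produce potentials. Dividing by the squared length of a homothetic field is the mechanism behind the criterion of Y.~Kamishima and L.~Ornea \cite{ko}, as reproved in \cite{i1,i2}. No result of these papers is assumed below.

Section~2 fixes the notation, and Section~3 shows that deck transformations are time-one maps of flows. Theorem~A is proved in Section~4. Section~5 contains an extension to non-compact manifolds and an example.

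\section{Preliminaries on LCK Geometry}

\subsection{Definitions and Notations}

Throughout, $(M,J)$ is a compact connected complex manifold of complex dimension $n\geq2$. A real vector field $X$ is \emph{holomorphic} if $\LL_XJ=0$.

\begin{definition}
An \emph{LCK form} is a positive $(1,1)$-form $\Omega$ with $d\Omega=\theta\wedge\Omega$, where the \emph{Lee form} $\theta$ is closed and not exact. Its metric $g=\Omega(\cdot,J\cdot)$ is \emph{Vaisman} if $\nabla^g\theta=0$. A vector field $X$ on $M$ is \emph{twisted Hamiltonian} if $\iota_X\Omega=dh-h\theta$ for some function $h$ on $M$. We call $(M,J,\Omega)$ \emph{toric} if it is equipped with an effective holomorphic action of a compact $n$-dimensional torus $\TT$ whose fundamental fields are all twisted Hamiltonian.
\end{definition}

Fix an LCK form $\Omega$. Let $\tM$ be the universal cover of $M$ and $\Gamma$ its deck group. Tensors on $M$ are identified with $\Gamma$-invariant tensors on $\tM$. On $\tM$ we have $\theta=d\phi$, and
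\[\omega:=e^{-\phi}\Omega\]
is a \Ka\ form. Each $\gamma\in\Gamma$ changes $\phi$ by a constant, so it multiplies $e^{-\phi}$ and $\omega$ by a number $\chi(\gamma)>0$. The character $\chi$ is non-trivial because $\theta$ is not exact on $M$. A function or form $\alpha$ on $\tM$ is \emph{automorphic} if $\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in\Gamma$.

Conversely, let $\omega'$ be an automorphic \Ka\ form and $f$ a positive automorphic function. Then
\begin{equation}\label{descend}
\Omega'=\omega'/f\quad\text{is an LCK form on $M$, with Lee form}\quad\theta'=-df/f.
\end{equation}
Here $\theta'$ is not exact, since $\theta-\theta'=d\log(e^\phi f)$ and $e^\phi f$ is a function on $M$.

\subsection{Twisted Hamiltonian Vector Fields}

In the situation of \eqref{descend} we have $f(dh-h\theta')=d(fh)$. Hence, for a vector field $X$ on $M$,
\begin{equation}\label{ham}
X\text{ is twisted Hamiltonian for }\Omega'\iff\iota_X\omega'=d\mu\text{ with $\mu$ automorphic}.
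\end{equation}
Taking $(\omega',f)=(\omega,e^{-\phi})$, we see that a twisted Hamiltonian field of $\Omega$ satisfies $\LL_X\omega=0$.

\begin{lemma}\label{cartan}
Let $\sigma$ be a closed $2$-form and let $X,V$ be commuting vector fields with $\LL_X\sigma=0$. Then
\[d\big(\sigma(X,V)\big)=\iota_X\LL_V\sigma.\]
\end{lemma}

\begin{proof}
The form $\iota_X\sigma$ is closed, so $d\iota_V\iota_X\sigma=\LL_V\iota_X\sigma=\iota_X\LL_V\sigma$.
\end{proof}

\section{Torus Actions on LCK Manifolds}

From now on $(M,J,\Omega)$ is toric. We view $\Lt=\operatorname{Lie}(\TT)$ as a space of vector fields on $M$ and on $\tM$, and put $\La=\Lt+J\Lt$. The spaces of values of these fields at a point $p$ are written $\Lt_p$ and $\La_p$. As $J$ is integrable, the fields in $\La$ are holomorphic and commute. They are complete on the compact manifold $M$, hence also on $\tM$. For $V\in\La$, let $\exp V$ be the time-one flow of $V$ on $\tM$. This defines a holomorphic action of the vector group $\La$ on $\tM$ which commutes with $\Gamma$.

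We shall use the following classical consequence of the identity theorem and the Riemann extension theorem \cite[Chapter~I]{gr}:
\begin{itemize}
\item[$(*)$] \emph{On a connected complex manifold, if a holomorphic section of a holomorphic vector bundle is not identically zero, then the open set where it does not vanish is dense and connected.}
\end{itemize}

\begin{lemma}\label{point}
The set $U=\{p\in\tM\mid\La_p=T_p\tM\}$ is not empty.
\end{lemma}

\begin{proof}
The torus $\TT$ has countably many circle subgroups. The action is effective, so each of them is generated by a holomorphic field which is not identically zero. By $(*)$ and Baire's theorem, some point of $M$ is fixed by none of these circles. Its stabiliser is a closed subgroup of $\TT$ containing no circle, and so is finite. Thus $\dim\Lt_p=n$ for some $p\in\tM$.

For $X,Y\in\Lt$, the function $\omega(X,Y)$ is constant by Lemma~\ref{cartan}. It is also automorphic, and $\chi$ is non-trivial, so it is zero. Since $\omega(v,Jv)>0$ for $v\neq0$, this gives $\Lt_p\cap J\Lt_p=0$. Therefore $\dim\La_p=2n$.
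\end{proof}

\begin{proposition}\label{deck}
Every $\gamma\in\Gamma$ equals $\exp V$ for some $V\in\La$.
\end{proposition}

\begin{proof}
If $X_1,\dots,X_n$ is a basis of $\Lt$, then $U$ is the set where the holomorphic section $X_1^{1,0}\wedge\dots\wedge X_n^{1,0}$ of $\Lambda^nT^{1,0}\tM$ does not vanish. By Lemma~\ref{point} and $(*)$, it is open, dense and connected. Both $\Gamma$ and $\exp\La$ preserve every field in $\La$, so they preserve $U$.

For $p\in U$, the map $W\mapsto\exp(W)p$ from $\La$ to $\tM$ is a submersion. The $\La$-orbits in $U$ are therefore open, and by connectedness there is only one. Fix $p\in U$ and choose $V\in\La$ with $\gamma p=\exp(V)p$. The maps $\gamma$ and $\exp V$ both commute with $\exp\La$, so they agree on the orbit $U$ of $p$. By density they agree on $\tM$.
\end{proof}

\section{Proof of Theorem A}

Choose $\gamma\in\Gamma$ with $\chi(\gamma)=e^c$ and $c>0$. By Proposition~\ref{deck} we can write
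\[\gamma=\exp(X_0+cB),\qquad B=JA,\qquad X_0,A\in\Lt.\]
Let $\Phi_t=\exp(tB)$. Since $\gamma=\exp(X_0)\circ\Phi_c$ and $\exp(X_0)$ preserves $\omega$, we get
\begin{equation}\label{period}
\Phi_c^*\omega=e^c\omega.
\end{equation}
We show that the form $\Omega'$ given by \eqref{main} is well defined and has the required properties.

\medskip
\underline{Fact 1}: $B$ has no zeros.

By \eqref{period}, the function $u=\omega(X_0,JX_0)$ satisfies $u\circ\Phi_c=e^cu$. If $B$ vanishes at $p$, then $\Phi_c(p)=p$, so $u(p)=0$ and $X_0$ vanishes at $p$ too. Then $\gamma$ fixes $p$, which is impossible for a non-trivial deck transformation.

\medskip
\underline{Fact 2}: $\omega'=\frac1c\int_0^ce^{-t}\Phi_t^*\omega\,dt$ is a $\Lt$-invariant automorphic \Ka\ form, and $\LL_B\omega'=\omega'$.

Each $\Phi_t$ is a biholomorphism commuting with $\Gamma$ and with the flows of $\Lt$. So each $\Phi_t^*\omega$ is a $\Lt$-invariant automorphic \Ka\ form, and the same holds for $\omega'$. By \eqref{period},
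\[\LL_B\omega'-\omega'=\frac1c\int_0^c\frac{d}{dt}\big(e^{-t}\Phi_t^*\omega\big)\,dt=\frac1c\big(e^{-c}\Phi_c^*\omega-\omega\big)=0.\]

\medskip
It follows from these two facts that $f:=\omega'(B,JB)=\omega'(A,B)$ is positive and automorphic. By \eqref{descend}, $\Omega'=\omega'/f$ is an LCK form on $M$ with Lee form $\theta'=-df/f$. Let $g'$ be its metric.

\medskip
\underline{Fact 3}: The action of $\TT$ is twisted Hamiltonian for $\Omega'$, and $g'$ is Vaisman.

Lemma~\ref{cartan}, applied with $\sigma=\omega'$ and $V=B$, gives
\begin{equation}\label{moment}
\iota_X\omega'=d\big(\omega'(X,B)\big)\qquad\text{for all }X\in\Lt.
\end{equation}
The functions $\omega'(X,B)$ are automorphic, so the first assertion follows from \eqref{ham}.

For $X=A$, equation \eqref{moment} reads $\iota_A\omega'=df$. Hence
\[g'(B,\cdot)=\Omega'(JA,J\cdot)=\iota_A\Omega'=df/f=-\theta'.\]
From $\LL_B\omega'=\omega'$ and $[B,A]=0$ we get $\LL_Bf=f$, and so $\LL_B\Omega'=0$. As $B$ is holomorphic, it is a Killing field of $g'$, which means that $\nabla^{g'}\theta'$ is skew-symmetric. This tensor is also symmetric, because $\theta'$ is closed. Thus $\nabla^{g'}\theta'=0$, and Theorem~A is proved. \qed

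\section{Final Remarks}

\begin{remark}
Compactness of $M$ served only to make the fields in $J\Lt$ complete. The twisted Hamiltonian hypothesis served only to give $\LL_X\omega=0$, which on $M$ reads $\LL_X\Omega=\theta(X)\Omega$. The same proof therefore gives the conclusion of Theorem~A on any connected LCK manifold of complex dimension $n$, compact or not, with an effective holomorphic action of an $n$-torus such that $\LL_X\Omega=\theta(X)\Omega$ and $JX$ is complete for all $X\in\Lt$. For such actions on compact manifolds, compare \cite[Section~5]{i2}.
\end{remark}

\begin{example}
Let $M$ be the Hopf manifold obtained from $\CC^n\setminus\{0\}$ by dividing out $\gamma(z)=e^{1/2}z$, with the standard torus action. Put $s=\log|z|^2$ and
\[\omega=i\partial\bar\partial\big(|z|^2(1+\varepsilon\cos2\pi s)\big).\]
For small $\varepsilon$, the form $\Omega=\omega/|z|^2$ is a toric LCK form on $M$. Here $c=1$, $X_0=0$ and $\Phi_t(z)=e^{t/2}z$. Passing from $\omega$ to $e^{-t}\Phi_t^*\omega$ replaces $\cos2\pi s$ by $\cos2\pi(s+t)$, so the integral in \eqref{main} removes the oscillating term. Thus $\omega'=i\partial\bar\partial|z|^2$, and $\Omega'$ is a constant multiple of the standard Vaisman form.
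\end{example}

\begin{thebibliography}{MMP}

\bibitem[GR]{gr} R.~C.~Gunning, H.~Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem[I1]{i1} N.~Istrati, \emph{A characterisation of toric LCK manifolds}, arXiv:1612.03832.

\bibitem[I2]{i2} N.~Istrati, \emph{Existence criteria for LCK metrics}, arXiv:1804.07473.

\bibitem[I3]{i3} N.~Istrati, \emph{LCK metrics on toric LCS manifolds}, J. Geom. Phys. \textbf{149} (2020), 103583; arXiv:1902.02212.

\bibitem[KO]{ko} Y.~Kamishima, L.~Ornea, \emph{Geometric flow on compact locally conformally K\"ahler manifolds}, Tohoku Math. J. \textbf{57} (2005), 201--221.

\bibitem[L]{l} E.~Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. \textbf{1} (2003), 785--828.

\bibitem[MMP]{mmp} F.~Madani, A.~Moroianu, M.~Pilca, \emph{On toric locally conformally K\"ahler manifolds}, Ann. Global Anal. Geom. \textbf{51} (2017), 401--417; arXiv:1611.01707.

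\bibitem[OV]{ov} L.~Ornea, M.~Verbitsky, \emph{Automorphisms of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2012), 894--903; arXiv:0906.2836.

\bibitem[P]{p} M.~Pilca, \emph{Toric Vaisman manifolds}, J. Geom. Phys. \textbf{107} (2016), 149--161; arXiv:1512.00876.

\bibitem[V]{va} I.~Vaisman, \emph{Locally conformal symplectic manifolds}, Internat. J. Math. Math. Sci. \textbf{8} (1985), 521--536.

\end{thebibliography}

\end{document}
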